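\documentclass{amsart}

\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FLie}{\mathcal{F}_{\rm Lie}}
\newcommand{\Flndot}{\mathbb{F}\ell(n_\bullet)}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The first Chern class theorem via a torus action]{A torus action on the mirror of a partial flag variety and the first Chern class theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Li, Rietsch, Yang and Zhang that the mirror isomorphism for a partial flag variety $\Flndot$ takes the superpotential $\F_-$ to the first Chern class. The proof differentiates $\F_-$ along one diagonal one-parameter subgroup and evaluates one triangular determinant. It uses neither quantum Schubert calculus nor $D$-modules. The same argument finds the image of every summand of $\F_-$.
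\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Mirror symmetry associates to a Fano manifold $X$ a family of functions $W_{\mathbf q}$, the superpotential, whose Jacobi ring should recover the small quantum cohomology ring $QH^*(X)$. The class of the superpotential itself is expected to correspond to $c_1(X)$. In particular, the critical values of $W_{\mathbf q}$ should be the eigenvalues of the operator $\hat c_1(\mathbf q)$ of quantum multiplication by $c_1(X)$. For toric manifolds, see \cite{Auroux} and \cite[Section 2.12]{FOOO}.

We are concerned with the partial flag variety $X=\Flndot$ of quotients of $\C^n$ of dimensions $n_1<\cdots<n_r$. Following the Laurent polynomial mirrors of Eguchi--Hori--Xiong \cite{EHX} and Givental \cite{Givental}, Rietsch \cite{Rie08} defined a Lie-theoretic superpotential $\FLie:Z_P\to\C$ for every flag variety. She identified its fiberwise critical locus with an open part of a stratum of the Peterson variety, whose coordinate ring is quantum cohomology by a theorem of Peterson \cite{Pet,Rie03}. The function $\FLie$ was expressed in Pl\"ucker coordinates by Marsh and Rietsch \cite{MaRi} for Grassmannians, and by Li, Rietsch, Yang and Zhang \cite{LRYZ} for all $\Flndot$. The latter version is denoted by $\F_-$. The theorems of Peterson and Rietsch combine to give an isomorphism
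\[
\Theta: Jac(\F_-)\overset{\sim}{\longrightarrow} QH^*(X)[q_{n_1}\inv,\dots,q_{n_r}\inv],
\]
which we recall in Section~\ref{s:peterson}. Our purpose is to give a simple proof of the central result of \cite{LRYZ}.

\begin{thm}[{\cite[Theorem 1.7]{LRYZ}}]\label{t:main}
For every partial flag variety $X=\Flndot$,
\[
\Theta([\F_-])=c_1(X).
\]
\end{thm}

\begin{cor}\label{c:eigen}
For every $\mathbf q\in(\C^*)^r$, the eigenvalues of $\hat c_1(\mathbf q)$ are the critical values of $\F_-(\,\cdot\,,\mathbf q)$. The multiplicities agree when each critical point is counted with its Milnor number.
\end{cor}

Here is the argument. The superpotential has $n-1+r$ summands, of which $r$, say $x_1,\dots,x_r$, involve a quantum parameter. Put $d_j=n_{j+1}-n_{j-1}$, with $n_0=0$ and $n_{r+1}=n$. The matrices $\diag(\lambda,\lambda^2,\dots,\lambda^n)$ act on the mirror and leave $\mathbf q$ fixed. The summand $x_j$ has weight $1-d_j$, and each of the remaining summands has weight $1$. So the vector field $\xi$ of this action satisfies
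\begin{equation}\label{e:key}
\xi\F_-=\F_--\sum_{j=1}^r d_jx_j .
\end{equation}
The left-hand side is zero in the Jacobi ring. One reads off from the definition of $\Theta$ that $x_j$ goes to the $j$-th Schubert divisor class, and the $d_j$ are the coefficients of $c_1(X)$ in these classes.

\begin{example}\label{ex:247}
Let $n=7$ and $(n_1,n_2)=(2,4)$. By \cite[Example 1.2]{LRYZ},
\begin{align*}
\F_-={}&q_2\frac{p_{46}}{p_{67}}+q_4\frac{p_{1467}}{p_{4567}}+\frac{p_{27}}{p_{17}}+\frac{p_{13}}{p_{12}}
+\frac{p_{24}p_{1567}-p_{14}p_{2567}+p_{12}p_{4567}}{p_{23}p_{1567}-p_{13}p_{2567}+p_{12}p_{3567}}\\
&+\frac{p_{1235}}{p_{1234}}+\frac{p_{2346}}{p_{2345}}+\frac{p_{3457}}{p_{3456}}.
\end{align*}
The weight of a Pl\"ucker coordinate is the sum of its indices. Thus the first two summands $x_1,x_2$ have weights $-3,-4$, and the other six have weight $1$. Hence $[\F_-]=4[x_1]+5[x_2]$, and this class is sent to $4\sigma_{s_2}+5\sigma_{s_4}=c_1(X)$.
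\end{example}

Other one-parameter subgroups give the images of the individual summands. We record these in \textbf{Theorem~\ref{t:summands}}.

\begin{remark}
We know of two earlier proofs of Theorem~\ref{t:main}. The original one \cite[Sections 4 and 5]{LRYZ} evaluates the summands on the critical locus case by case. Its hardest case is converted into an identity of Schubert classes. That identity is then proved using a determinantal formula for quantum Schubert polynomials of $321$-avoiding permutations, Peterson's extension property and a duality.

The second proof is due to Chow \cite[Theorem 5.4]{ChowGamma}, and works equivariantly and in all Lie types. It uses the vector field of a $\C^*$-action which also moves the quantum parameters, and deduces the result from the $D_\hbar$-module mirror theorem of \cite{ChowD}. That theorem in turn rests on the equivariant homology of the affine Grassmannian and on non-abelian shift operators.

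The proof below needs only the definition of $\Theta$ and the Bruhat decomposition. In particular, it computes no quantum product, and it does not use the description of the critical points as Toeplitz matrices.
\end{remark}

\begin{remark}
The idea of obtaining $c_1$ from an Euler-type identity is not new. Torus derivatives of the superpotential give the linear relations among divisors in the toric case \cite{Auroux,FOOO}. Homogeneity of Rietsch's superpotential appears in \cite{LaTe}, and Chow's argument is the closest precedent for ours. Our contribution is the observation that a suitable action \emph{within each fiber} reduces the theorem to the easy Lemma~\ref{l:divisor}, so that no connection in the $\mathbf q$-directions is needed. That lemma is also \cite[Lemma 4.15]{LRYZ}, and we prove it directly. The explicit Pl\"ucker expansion of $\F_-$ found in \cite{LRYZ} is not reproved here, and we use it only in examples.
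\end{remark}

Section 2 fixes the notation. In Section 3 we construct $\F_-$ and the torus action. In Section 4 we recall $\Theta$ and prove Theorem~\ref{t:main}. Apart from definitions, the proof consists of Lemma~\ref{l:action}, Lemma~\ref{l:divisor} and the few lines following the latter.

\section{Preliminaries}

Our conventions are those of \cite{LRYZ}. For the Bruhat decomposition we refer to \cite{Borel}.

\subsection{Notation}
Write $[k,m]=\{k,k+1,\dots,m\}$, and let $\Delta^J_K(g)$ be the minor of a matrix $g$ with rows $J$ and columns $K$. In $G=GL_n(\C)$ we have the diagonal torus $T$, the upper and lower triangular subgroups $B_+$ and $B_-$, and their unipotent radicals $U_+$ and $U_-$. The simple reflection $s_i\in S_n$ is represented by
\[
\dot s_i=\exp(E_{i,i+1})\exp(-E_{i+1,i})\exp(E_{i,i+1}).
\]
Multiplying along a reduced word gives a signed permutation matrix $\dot w$ for every $w\in S_n$.

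Fix $0=n_0<n_1<\cdots<n_r<n_{r+1}=n$, and divide matrices into blocks according to the intervals $[n_{j-1}+1,n_j]$. Let $P\subset G$ be the group of block lower triangular matrices. Let $U_+^P\subset U_+$ consist of the matrices whose diagonal blocks are identity matrices. Let $\mathcal T\subset T$ consist of those $t=\diag(t_1,\dots,t_n)$ which are scalar on each block and have $t_n=1$. The functions $q_{n_j}=t_{n_j}/t_{n_j+1}$ define an isomorphism $\mathbf q:\mathcal T\to(\C^*)^r$.

Let $w_0$ be the permutation reversing $[1,n]$, and $w_P$ the one reversing each block. Set
\[
\bar w:=\dot w_P\inv\dot w_0,\qquad\text{so that}\qquad U_+^P=U_+\cap \bar wU_-\bar w\inv .
\]
The nonzero entry in row $k$ of $\bar w$ lies in column $\pi(k):=n+1-w_P(k)$. Since $w_P(n_j)=n_{j-1}+1$ and $w_P(n_j+1)=n_{j+1}$, we have
\begin{equation}\label{e:pi}
\pi(n_j)=n-n_{j-1},\qquad \pi(n_j+1)=n-n_{j+1}+1\qquad(1\le j\le r).
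\end{equation}

\subsection{The two flag varieties}
On the B-side we use $P\backslash G$ and its open subvariety $(P\backslash G)^\circ$, defined as the image of $B_-B_+\cap B_-\bar wB_-$.

On the A-side, $X=\Flndot$ carries tautological quotient bundles $\Lambda_j$ of rank $n_j$, for $0\le j\le r+1$. We write $\sigma_w$ for the Schubert classes. The Schubert divisor classes are $\sigma_{s_{n_j}}=c_1(\Lambda_j)$, for $1\le j\le r$. Put $K_j=\ker(\Lambda_j\to\Lambda_{j-1})$. The tangent bundle of $X$ has a filtration with graded pieces $Hom(K_l,K_j)$, $j<l$, which gives the standard formula
\begin{equation}\label{e:c1}
c_1(X)=\sum_{j=1}^{r+1}(n-n_j-n_{j-1})\,c_1(K_j)=\sum_{j=1}^r d_j\,\sigma_{s_{n_j}},\qquad d_j:=n_{j+1}-n_{j-1}.
\end{equation}

\section{The superpotential and the torus action}

\subsection{The superpotentials $\FLie$ and $\F_-$}

\begin{defn}[\cite{Rie08}]\label{d:FLie}
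On $Z_P:=B_-\cap U_+\mathcal T\bar wU_+$ define
\[
\FLie(u_1t\bar wu_2)=-\sum_{i=1}^{n-1}\big((u_1)_{i,i+1}+(u_2)_{i,i+1}\big),\qquad u_1,u_2\in U_+,\ t\in\mathcal T.
\]
\end{defn}

The value is independent of the factorization by \cite[Lemma 5.2]{Rie08}, and we will use only one factorization. By the Bruhat decomposition, every $b\in U_+\mathcal T\bar wU_+$ is uniquely of the form
\begin{equation}\label{e:normal}
b=t\,v\inv\,\bar w\,u\inv,\qquad t\in\mathcal T,\quad v\in U_+^P,\quad u\in U_+,
\end{equation}
and $t,v,u$ depend regularly on $b$. We obtain regular functions on $Z_P$,
\[
x_j:=q_{n_j}v_{n_j,n_j+1}\quad(1\le j\le r),\qquad y_i:=u_{i,i+1}\quad(1\le i\le n-1).
\]
Take $u_1=tv\inv t\inv$ and $u_2=u\inv$ in Definition~\ref{d:FLie}. Then $(u_1)_{n_j,n_j+1}=-x_j$, the other superdiagonal entries of $u_1$ vanish, and $(u_2)_{i,i+1}=-y_i$. Therefore
\begin{equation}\label{e:F}
\FLie=\sum_{j=1}^rx_j+\sum_{i=1}^{n-1}y_i.
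\end{equation}

The superpotential $\F_-$ of \cite{LRYZ} is this same function on an isomorphic domain. Namely, $\F_-:=\FLie\circ\psi_-\inv$, where
\[
\psi_-:Z_P\longrightarrow(P\backslash G)^\circ\times(\C^*)^r,\qquad b\mapsto(Pz,\mathbf q(t)),\qquad z:=v\inv\bar w.
\]
For completeness we check that $\psi_-$ is an isomorphism. The element $tzu\inv$ lies in $B_-$ exactly when $z\in B_-U_+$ and $u$ is the $U_+$-factor of $z$. So $b\mapsto(z,t)$ identifies $Z_P$ with $\mathcal Z\times\mathcal T$, where $\mathcal Z=U_+^P\bar w\cap B_-U_+$ is a principal open subset of the affine space $U_+^P\bar w$. The map $z\mapsto Pz$ embeds this affine space in $P\backslash G$ as a translate of the big cell. It takes $\mathcal Z$ onto $(P\backslash G)^\circ$ because $B_-\bar wB_-=B_-U_+^P\bar w$.

From now on we identify the two domains by $\psi_-$, and write $\F_-$ for the function \eqref{e:F}.

\begin{defn}
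A regular vector field $\xi$ on $Z_P$ is \emph{vertical} if $\xi q_{n_j}=0$ for all $j$. The fiberwise Jacobi ring is
\[
Jac(\F_-):=\mathcal O(Z_P)/(\xi\F_-\mid \xi\text{ vertical}).
\]
\end{defn}
\noindent Equivalently, we divide by the partial derivatives of $\F_-$ along $(P\backslash G)^\circ$.

\subsection{The torus action}
For $h=\diag(h_1,\dots,h_n)\in T$, put
\[
h':=\bar wh\bar w\inv=\diag(h_{\pi(1)},\dots,h_{\pi(n)}).
\]

\begin{lemma}\label{l:action}
The formula $b*h:=(h')\inv b\,h$ defines an action of $T$ on $Z_P$ which fixes every $q_{n_j}$. It satisfies
\[
y_i(b*h)=\frac{h_{i+1}}{h_i}\,y_i(b),\qquad x_j(b*h)=\frac{h_{n-n_{j+1}+1}}{h_{n-n_{j-1}}}\,x_j(b).
\]
\end{lemma}

\begin{proof}
The matrix $b*h$ is lower triangular. Write $b$ as in \eqref{e:normal}. Since $(h')\inv\bar wh=\bar w$, we have
\[
b*h=t\,\big((h')\inv vh'\big)\inv\,\bar w\,\big(h\inv uh\big)\inv .
\]
This is again of the form \eqref{e:normal}, with the same $t$. The entry $u_{i,i+1}$ has been multiplied by $h_{i+1}/h_i$, and the entry $v_{n_j,n_j+1}$ by $h_{\pi(n_j+1)}/h_{\pi(n_j)}$. Now apply \eqref{e:pi}.
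\end{proof}

\begin{remark}
The action replaces $z$ by $(h')\inv zh$. On $(P\backslash G)^\circ$ it is therefore the usual right action $Pz\mapsto Pzh$, which rescales the Pl\"ucker coordinates as in Example~\ref{ex:247}.
\end{remark}

\section{Quantum cohomology and the first Chern class}

\subsection{The mirror isomorphism}\label{s:peterson}
We recall the two published theorems that define the map $\Theta$ in the statement of Theorem~\ref{t:main}. Let $f=\sum_iE_{i+1,i}$. The Peterson variety is the closed subscheme of $G/B_-$ given by $(g\inv fg)_{k,l}=0$ for $l\ge k+2$. Let $\mathcal X_P$ be its scheme-theoretic intersection with $(B_+\dot w_PB_-\cap B_-\dot w_0B_-)/B_-$. For $m\in\{n_1,\dots,n_r\}$ and $1\le i\le m$, the function
\[
G^m_i(gB_-):=\frac{\Delta^{\{m-i+1\}\cup[m+2,n]}_{[m+1,n]}(g)}{\Delta^{[m+1,n]}_{[m+1,n]}(g)}
\]
is regular on $B_+\dot w_PB_-/B_-$.

\begin{thm}[{Peterson \cite{Pet}; see \cite[Section 4]{Rie03}}]\label{t:peterson}
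There is an isomorphism $\mathcal O(\mathcal X_P)\to QH^*(X)[q_{n_1}\inv,\dots,q_{n_r}\inv]$ determined by $G^m_i\mapsto(-1)^i\sigma_{s_{m-i+1}\cdots s_m}$.
\end{thm}

\begin{thm}[{Rietsch \cite[Theorem 4.1]{Rie08}}]\label{t:rietsch}
The map $b\mapsto b\dot w_0B_-$ restricts to an isomorphism from the fiberwise critical scheme of $\FLie$ to $\mathcal X_P$. It matches the functions $q_{n_j}$ on $Z_P$ with the quantum parameters of Theorem~\ref{t:peterson}.
\end{thm}

\begin{remark}
The signs here are those of \cite{LRYZ}. One passes to the conventions of \cite{Rie03,Rie08} by conjugating with $\diag(1,-1,1,\dots)$. This fixes $t$, turns $\bar w$ into $\dot w_P\dot w_0\inv$, negates superdiagonal entries, and multiplies $G^m_i$ by $(-1)^i$. The condition $t_n=1$ identifies $Z_P$ with its image in the adjoint group, which is the group used in \cite{Rie08}.
\end{remark}

By definition, $\Theta$ is the composite
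\[
Jac(\F_-)\overset\sim\longrightarrow\mathcal O(\mathcal X_P)\overset\sim\longrightarrow QH^*(X)[q_{n_1}\inv,\dots,q_{n_r}\inv].
\]
For Theorem~\ref{t:main} we need only that $\Theta$ is linear and that it sends the class of the function $b\mapsto G_1^{n_j}(b\dot w_0B_-)$ to $-\sigma_{s_{n_j}}$.

\subsection{Image of the superpotential}

\begin{lemma}\label{l:divisor}
On $Z_P$ we have $G_1^{n_j}(b\dot w_0B_-)=-x_j(b)$. Hence $\Theta([x_j])=\sigma_{s_{n_j}}$.
\end{lemma}

\begin{proof}
Put $m=n_j$ and $u_1=tv\inv t\inv\in U_+$. By \eqref{e:normal},
\[
b\dot w_0=u_1p,\qquad\text{where}\quad p=t\,\dot w_P\inv\,(\dot w_0u\inv\dot w_0)\in P.
\]
Since $p$ is block lower triangular, right multiplication by $p$ scales all minors with column set $[m+1,n]$ by one and the same nonzero number. So we may evaluate $G_1^m$ on $u_1$. The denominator is then $1$. The numerator is the determinant of an upper triangular matrix with diagonal entries $(u_1)_{m,m+1},1,\dots,1$, and $(u_1)_{m,m+1}=-x_j(b)$.
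\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $h(\lambda)=\diag(\lambda,\lambda^2,\dots,\lambda^n)$. By \eqref{e:F} and Lemma~\ref{l:action},
\[
\F_-(b*h(\lambda))=\sum_{j=1}^r\lambda^{1-d_j}x_j(b)+\lambda\sum_{i=1}^{n-1}y_i(b).
\]
Differentiating at $\lambda=1$ gives \eqref{e:key}, where $\xi$ is the vector field generating this $\C^*$-action. The action fixes $\mathbf q$, so $\xi$ is vertical and $[\xi\F_-]=0$. By Lemma~\ref{l:divisor} and \eqref{e:c1},
\[
\Theta([\F_-])=\sum_{j=1}^rd_j\,\Theta([x_j])=\sum_{j=1}^rd_j\,\sigma_{s_{n_j}}=c_1(X).\qedhere
\]
\end{proof}

Note that \eqref{e:key} holds in $\mathcal O(Z_P)$, so the proof does not require the critical scheme to be reduced.

\begin{proof}[Proof of Corollary~\ref{c:eigen}]
Fix $\mathbf q$ and let $W=\F_-(\,\cdot\,,\mathbf q)$. Since $\Theta$ respects the quantum parameters, it specializes to an isomorphism from $Jac(W)$ to $H^*(X,\C)$ with the quantum product at $\mathbf q$. By Theorem~\ref{t:main}, multiplication by $[W]$ corresponds to $\hat c_1(\mathbf q)$. The finite-dimensional algebra $Jac(W)$ is the product of its local rings at the critical points $c$ of $W$, and their dimensions are the Milnor numbers $\mu_c$. In the factor at $c$, the element $W-W(c)$ is nilpotent. Therefore
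\[
\det\big(\zeta-\hat c_1(\mathbf q)\big)=\prod_c\big(\zeta-W(c)\big)^{\mu_c}.\qedhere
\]
\end{proof}

\subsection{Images of the summands}
The original proof yields more than Theorem~\ref{t:main}, since it determines the class of each summand \cite[Lemmas 4.15--4.19]{LRYZ}. The torus action gives this refinement too, in a single formula.

\begin{thm}\label{t:summands}
For $1\le i\le n-1$ we have
\[
\Theta([y_i])=\sum_{j\in S(i)}\sigma_{s_{n_j}},\qquad\text{where}\quad S(i):=\{j\in[1,r]\mid n_{j-1}<n-i<n_{j+1}\}.
\]
\end{thm}

\begin{proof}
Apply Lemma~\ref{l:action} with $h_k=1$ for $k\le i$ and $h_k=\lambda$ for $k>i$. Then $y_i$ is multiplied by $\lambda$, and the other $y_k$ are unchanged. The function $x_j$ is multiplied by $\lambda\inv$ if $n-n_{j+1}+1\le i<n-n_{j-1}$, that is, if $j\in S(i)$. Otherwise it is unchanged. The corresponding vertical vector field therefore takes $\F_-$ to $y_i-\sum_{j\in S(i)}x_j$, and the claim follows from Lemma~\ref{l:divisor}.
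\end{proof}

\begin{example}
The last six summands in Example~\ref{ex:247} are $y_1,\dots,y_6$, in this order. Their images are
\[
\sigma_{s_4},\quad\sigma_{s_4},\quad\sigma_{s_4},\quad\sigma_{s_2}+\sigma_{s_4},\quad\sigma_{s_2},\quad\sigma_{s_2}.
\]
\end{example}

\begin{remark}
The case in which $S(i)$ has two elements is \cite[Lemma 4.19]{LRYZ}, whose proof takes up Section 5 of that paper. By \cite[Lemma 5.5]{LRYZ}, it is equivalent to the quantum Schubert calculus identities of \cite[Theorem 5.3]{LRYZ}. Through that equivalence, those identities now become consequences of Theorem~\ref{t:summands}. Nothing above depends on this remark.
\end{remark}

\begin{remark}
The identity \eqref{e:key} is not special to type $A$. For $G$ semisimple of adjoint type, \eqref{e:normal} again gives a summand $y_\alpha$ for each simple root $\alpha$, and a summand $x_\alpha$ for each simple root outside the Levi subgroup. Take $h(\lambda)=\rho^\vee(\lambda)\inv$, where $\rho^\vee$ is the half-sum of the positive coroots. Then $h(\lambda)'=(w_P\rho^\vee)(\lambda)$. So $y_\alpha$ has weight $1$ and $x_\alpha$ has weight $-\langle\alpha,w_P\rho^\vee\rangle$, whence
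\[
[\FLie]=\sum_\alpha\langle\alpha,\rho^\vee+w_P\rho^\vee\rangle\,[x_\alpha].
\]
Here $\rho^\vee+w_P\rho^\vee$ is the sum of the positive coroots outside the Levi subgroup, which is the anticanonical weight of $G^\vee/P^\vee$. Thus any mirror isomorphism taking the $[x_\alpha]$ to the Schubert divisor classes takes $[\FLie]$ to $c_1(G^\vee/P^\vee)$. We have checked this hypothesis only in type $A$, in Lemma~\ref{l:divisor}. For the theorem in other types, see \cite{ChowGamma}.
\end{remark}

\end{document}
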